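\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\gfs}{\mathit{Graphs}}
\newcommand{\RR}{\mathbf R}
\newcommand{\bfni}[1]{\medskip\noindent{\bf #1}}

\title[Anti-classification: a short proof]{Anti-classification for smooth dynamical systems.\\ A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The problem of describing all diffeomorphisms of a manifold up to a continuous change of coordinates goes back to Smale's address at the 1962 International Congress \cite{S}. Let $\Diff(M)$ be the space of $C^\infty$-diffeomorphisms of a smooth manifold $M$, with the $C^\infty$-topology. Write $f\sim_{top}g$ if $f$ and $g$ are \emph{topologically conjugate}, that is, if $H\circ f=g\circ H$ for some homeomorphism $H$ of $M$. Smale asked for invariants that determine the classes of this relation.

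\subsection{Anti-classification: Main result}
Foreman and Gorodetski \cite{FG} found the following obstruction to Smale's program. The purpose of this note is to give a short and direct proof of their result.

\begin{theorem}[Foreman--Gorodetski]\label{t.notborel}
If $\dim M\ge 5$, then $\sim_{top}$ is not a Borel subset of $\Diff(M)\times\Diff(M)$.
\end{theorem}

\subsection{Countable graphs and Theorem \ref{t.notborel}}
Let $\nn=\{1,2,\dots\}$. A graph on $\nn$ is a symmetric function $E:\nn\times\nn\to\{0,1\}$ that vanishes on the diagonal. With the product topology these functions form a compact space $\gfs$. The main theorem of \cite{FG}, which we prove in Section \ref{s.proof}, is that graph isomorphism reduces to $\sim_{top}$.

\begin{theorem}[Foreman--Gorodetski]\label{t.main}
If $\dim M\ge5$, there is a continuous map $\RR:\gfs\to\Diff(M)$ such that
\[
E \text{ is isomorphic to } E'\quad\Longleftrightarrow\quad \RR(E)\sim_{top}\RR(E').
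\]
\end{theorem}

Theorem \ref{t.notborel} follows as in \cite{FG}: the preimage of $\sim_{top}$ under $\RR\times\RR$ is the isomorphism relation on $\gfs$, which is well known not to be Borel \cite{FS}.

\begin{remark}
The definition in \cite{FG} formally allows loops, and Theorem \ref{t.main} covers that case too. Given $E$ with loops, form a loopless graph $E^*$ on $\nn\times\{0,1,2,3\}$ as follows. Copy the edges between distinct vertices to $\nn\times\{0\}$, join $(n,0)$ to $(n,1)$ and $(n,2)$, and join it to $(n,3)$ when $E(n,n)=1$. The original vertices are then those of degree at least two, and the looped ones are those with three neighbors of degree one. So $E\mapsto E^*$ is a continuous map that preserves isomorphism and non-isomorphism.
\end{remark}

\subsection{Earlier work}\label{ss.earlier}
We describe the other approaches and what we take from them.

\vspace{5pt}

$\bullet$ Foreman and Gorodetski draw the complete graph on a convergent sequence in general position, thicken its edges, and put attracting or repelling dynamics inside each thickened edge. To build a conjugacy they write a permutation as an infinite product of transpositions and realize each factor by a homeomorphism. Most of their proof is spent making this infinite composition converge to a homeomorphism. We keep their drawing, but we do not thicken the edges, and we realize the whole permutation by $\dim M-1$ shears.

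\vspace{5pt}

$\bullet$ A second route is through linear orders. Friedman and Stanley \cite{FS} reduced graph isomorphism to isomorphism of countable linear orders, and linear orders can be recorded by homeomorphisms of an interval (Hjorth \cite[Chapter 4]{H}). One must then make these maps smooth and transplant them to $M$. The main work on this route is the Friedman--Stanley theorem, which encodes the types of all finite tuples of vertices in an order and recovers the graph by a back-and-forth argument. Our proof needs no such coding: a conjugacy acts on the vertices themselves.

\vspace{5pt}

$\bullet$ An extension of Theorem \ref{t.notborel} to all dimensions is announced in \cite{FG}; according to \cite{P2}, it was obtained independently by Vejnar. Peng \cite{P1} showed that $\sim_{top}$ is not classifiable by countable structures when $\dim M\ge2$. We do not reprove these results, nor any other result in dimension below five.

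\vspace{5pt}

$\bullet$ Moving a compact set by shears obtained from Tietze's theorem is a trick of Klee \cite{K}. We apply it one coordinate at a time, using general position. Conjugating two flows on intervals by matching travel times is the continuous-time form of the classical method of fundamental domains.

\vspace{5pt}

The proof of Theorem \ref{t.main} relies on three textbook facts. A bounded continuous function on a closed subset of $\rr^l$ has a bounded continuous extension (Tietze). Every closed subset of a manifold is the zero set of a non-negative $C^\infty$ function (Whitney). The time-one map of a $C^\infty$ vector field supported in a fixed compact set depends continuously on the field, in the $C^\infty$-topology.

\section{Diffeomorphisms in dimension five and higher}\label{s.proof}

Let $\dim M=k+1$, so that $k\ge4$, and let $S=\rr^k\cup\{\infty\}$ be the $k$-sphere. A punctured coordinate ball is diffeomorphic to $S\times\rr$, so we regard $S\times\rr$ as an open subset of $M$, with points $(y,z)$.

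\subsection{Construction of the map $\RR$}
Informally, we draw the graph in $S$ and treat $y\in S$ as the parameter of a differential equation in the single variable $z$. The equation will have a semistable equilibrium exactly when $y$ lies inside an edge of the drawing.

\bfni{Drawing the graph.}
Call a sequence $(p_n)_{n\ge0}$ in $\rr^l$ \emph{generic} if $p_n\to p_0=0$ and the coordinates of $p_1,p_2,\dots$, taken together, are algebraically independent over $\mathbb Q$. Such sequences exist: choose the coordinates one at a time, each avoiding a countable set. We use two observations about the segments $[p_m,p_n]$.

\begin{enumerate}
\item[(A)] \emph{If $(p_n)$ is generic and $l\ge3$, then two different segments meet at most in a common endpoint.} Indeed, any four of the points are affinely independent, because the $3\times3$ determinant formed from the first three coordinates of their differences is a non-zero integer polynomial in algebraically independent numbers.

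\smallskip

\item[(B)] \emph{If $p_n\to p_0$, then any union of segments that includes every $[p_0,p_n]$ is compact.} Indeed, a sequence of different segments has a subsequence converging to some $[p_0,p_n]$ with $n\ge0$.
\end{enumerate}

Fix a generic sequence $(x_n)_{n\ge0}$ in $\rr^k$. For $E\in\gfs$ define compact sets $V\subset X_E\subset S$ by
\[
V=\{x_0,x_1,x_2,\dots\},\qquad
X_E=\bigcup_{n\ge1}[x_0,x_n]\ \cup\bigcup_{E(m,n)=1}[x_m,x_n].
\]

\begin{lemma}\label{l.components}
The connected components of $X_E\setminus V$ are the open segments $(x_0,x_n)$ with $n\ge 1$ and $(x_m,x_n)$ with $E(m,n)=1$.
\end{lemma}

\begin{proof}
By (A) these segments partition $X_E\setminus V$. Let $\mu(y)$ be the midpoint of the one containing $y$. Suppose that points $y_i\in(p_i,q_i)$ converge to $y\in(p,q)$, where all the endpoints are in $V$. If $p_i\to p'$ and $q_i\to q'$ along a subsequence, then $p',q'\in V$ and $y\in[p',q']$, so $\{p',q'\}=\{p,q\}$ by (A). Since $V$ is compact, this shows that $\mu$ is continuous. It takes countably many values, so it is constant on every connected set.
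\end{proof}

\bfni{The dynamics.}
Let $K$ be the set $X_E$ for the complete graph. For $1\le m<n$, the set $K\setminus(x_m,x_n)$ is compact by (B). Choose non-negative $C^\infty$ functions $b$, $a_0$ and $a_{m,n}$ on $S$ with zero sets $V$, $K$ and $K\setminus(x_m,x_n)$ respectively. Scale them so that $b,a_0\le\frac12$ and $\|a_{m,n}\|_{C^n}\le2^{-m-n}$, and put
\[
a_E=a_0+\sum_{1\le m<n}\bigl(1-E(m,n)\bigr)\,a_{m,n}.
\]
Then $0\le a_E<1$, and the zero set of $a_E$ is $X_E$. The series converges in every $C^r$ norm, uniformly in $E$, so $E\mapsto a_E$ is a continuous map into $C^\infty(S)$.

Fix a $C^\infty$ function $\beta$ on $\rr$ that is positive on $(-1,1)$ and zero elsewhere. Consider the vector field
\[
\dot y=0,\qquad \dot z=v_E(y,z)=\beta(z)\,\bigl(z+b(y)\bigr)\,z\,\bigl(z-a_E(y)\bigr).
\]
It is supported in $S\times[-1,1]$, and we extend it by zero to $M$. \emph{Define $\RR(E)$ to be its time-one map.} Then $\RR:\gfs\to\Diff(M)$ is continuous.

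The phase portrait on the fiber $\{y\}\times[-1,1]$ is one of the following three. Each row lists the equilibria in increasing order, with the direction of motion between them.
\begin{equation}\label{e.portraits}
\begin{array}{lc}
y\notin X_E:\quad & -1\ \longleftarrow\ -b(y)\ \longrightarrow\ 0\ \longleftarrow\ a_E(y)\ \longrightarrow\ 1\\[4pt]
y\in X_E\setminus V:\quad & -1\ \longleftarrow\ -b(y)\ \longrightarrow\ 0\ \longrightarrow\ 1\\[4pt]
y\in V:\quad & -1\ \longleftarrow\ 0\ \longrightarrow\ 1
\end{array}
\end{equation}

\subsection{The Easy Part: recovering the graph}
Call a point \emph{semistable} for a diffeomorphism if it is both the forward limit of a non-constant orbit and the backward limit of a non-constant orbit. The only equilibrium in \eqref{e.portraits} with an incoming and an outgoing arrow is the $0$ in the middle row. Hence, identifying $S$ with $S\times\{0\}$, \emph{the set of semistable points of $\RR(E)$ is $X_E\setminus V$.}

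Let $H$ be a conjugacy from $\RR(E)$ to $\RR(E')$. It preserves semistability, so it maps $X_E\setminus V$ onto $X_{E'}\setminus V$. Taking closures gives $H(X_E)=X_{E'}$, and therefore $H(V)=V$. The only non-isolated point of $V$ is $x_0$, so there is a permutation $\pi$ of $\nn$ with $H(x_n)=x_{\pi(n)}$.

By Lemma \ref{l.components}, distinct $m,n\in\nn$ are adjacent in $E$ exactly when some component of $X_E\setminus V$ has both $x_m$ and $x_n$ in its closure. The same holds for $E'$. Thus $\pi$ is an isomorphism from $E$ to $E'$.

\subsection{Construction of conjugacy}
Conversely, let $\pi$ be an isomorphism from $E$ to $E'$, and set $\pi(0)=0$. We first move one drawing onto the other, and then match the flows fiber by fiber.

\begin{lemma}\label{l.shears}
There are homeomorphisms $h_s:S\to S$, $0\le s\le1$, with $h_s(y)$ continuous in $(s,y)$, such that $h_0=\mathrm{id}$, $h_1(V)=V$ and $h_1(X_E)=X_{E'}$.
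\end{lemma}

\begin{proof}
For $0\le j\le k$, let $x_n^j$ be the point that takes its first $j$ coordinates from $x_{\pi(n)}$ and the others from $x_n$. Each sequence $(x_n^j)_{n\ge0}$ is generic, since it tends to $0$ and its coordinates are a rearrangement of the original ones.

Fix $j\ge1$. Let $e_j$ be the $j$-th basis vector, and let $P:\rr^k\to\rr^{k-1}$ delete the $j$-th coordinate. Write
\[
x_n^j=x_n^{j-1}+c_ne_j,\qquad p_n=Px_n^{j-1}.
\]
Then $c_n\to c_0=0$, and $(p_n)$ is generic in $\rr^{k-1}$. Since $k-1\ge3$, observation (A) lets us define a function $u$ on $\bigcup_{m,n}[p_m,p_n]$ that is affine on each segment and satisfies $u(p_n)=c_n$. By (B), applied to the points $(p_n,c_n)$, the graph of $u$ is compact. So $u$ is continuous and has compact domain. Extend it to a bounded continuous function on $\rr^{k-1}$, and consider the shears
\[
\sigma^j_s(y)=y+s\,u(Py)\,e_j .
\]
Each is a homeomorphism of $\rr^k$, with inverse $\sigma^j_{-s}$. As $u$ is bounded, setting $\sigma^j_s(\infty)=\infty$ extends them to $S$, continuously in $(s,y)$. By the choice of $u$,
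\[
\sigma^j_1\bigl((1-t)x_m^{j-1}+tx_n^{j-1}\bigr)=(1-t)x_m^j+tx_n^j\qquad(0\le t\le1).
\]
Put $h_s=\sigma_s^k\circ\dots\circ\sigma_s^1$. Then $h_1$ sends each $x_n$ to $x_{\pi(n)}$ and each $[x_m,x_n]$ onto $[x_{\pi(m)},x_{\pi(n)}]$, as required.
\end{proof}

\bfni{Matching the fibers.}
For every $y\in S$, the flow of $v_E$ over $y$ and the flow of $v_{E'}$ over $h_1(y)$ belong to the same row of \eqref{e.portraits}. Define $g_y:\rr\to\rr$ as follows. It is the identity outside $(-1,1)$, and it sends each equilibrium of the first portrait to the corresponding equilibrium of the second. Let $I$ and $I'$ be corresponding open intervals between consecutive equilibria. For $t\in\rr$, let $g_y$ send the point reached in time $t$ from the midpoint of $I$ to the point reached in time $t$ from the midpoint of $I'$. Both intervals are traversed in the same direction. So $g_y$ is an increasing bijection of $\rr$, hence a homeomorphism, and it conjugates the two flows.

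We check that $g_y(z)$ is continuous in $(y,z)$. Let $Z$ be the closed set where $z\in\{-1,-b(y),0,a_E(y),1\}$. Continuity is trivial for $|z|>1$. At the other points off $Z$ it holds because the midpoints $\nu(y)$ of $I$ and $\nu'(y)$ of $I'$, the travel time
\[
t=\int_{\nu(y)}^z\frac{d\zeta}{v_E(y,\zeta)},
\]
and the flow of $v_{E'}$ are all continuous. Given $(y,z)\in Z$ and $\varepsilon>0$, choose $z_-<z<z_+$ with $(y,z_\pm)\notin Z$ and $g_y(z_+)-g_y(z_-)<\varepsilon$. For $(y',z')$ close to $(y,z)$ we have
\[
g_y(z_-)-\varepsilon<g_{y'}(z_-)<g_{y'}(z')<g_{y'}(z_+)<g_y(z_+)+\varepsilon,
\]
and so $|g_{y'}(z')-g_y(z)|<2\varepsilon$.

Finally, take a continuous $\tau:[-2,2]\to[0,1]$ with $\tau=1$ on $[-1,1]$ and $\tau(\pm2)=0$. Define a continuous map of $S\times[-2,2]$ by
\[
H(y,z)=\bigl(h_{\tau(z)}(y),\,g_y(z)\bigr).
\]
It maps $S\times[-1,1]$ bijectively onto itself, and does the same to each sphere $S\times\{z\}$ with $|z|>1$. By compactness it is a homeomorphism. It is the identity on $S\times\{\pm2\}$, so it extends by the identity to a homeomorphism of $M$. On $S\times[-1,1]$ it conjugates the two flows, and elsewhere both flows are stationary. Hence $H\circ\RR(E)=\RR(E')\circ H$, and Theorem \ref{t.main} is proved. \qed

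\section{Questions}

\begin{enumerate}
\item The full hypothesis $\dim M\ge5$ was used only in Lemma \ref{l.shears}, where the drawing must stay embedded after a coordinate is deleted. Is there an equally direct reduction in dimensions $2$, $3$ and $4$, in which a conjugacy permutes the vertices of the given graph?

\item The maps $\RR(E)$ are neither real analytic nor Kupka--Smale. Can the construction be adapted to either class? See Gorodetski's questions in \cite[Questions 1.1 and 1.2]{Q}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Q} J.~Buzzi, N.~Chandgotia, M.~Foreman, S.~Gao, F.~Garc\'ia-Ramos, A.~Gorodetski, F.~Le~Ma\^itre, F.~Rodr\'iguez-Hertz and M.~Sabok, \emph{Open questions in descriptive set theory and dynamical systems}, arXiv:2305.00248.

\bibitem{FG} M.~Foreman and A.~Gorodetski, \emph{Anti-classification results for smooth dynamical systems. Preliminary report}, arXiv:2206.09322.

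\bibitem{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{H} G.~Hjorth, \emph{Classification and orbit equivalence relations}, Mathematical Surveys and Monographs 75, Amer. Math. Soc., 2000.

\bibitem{K} V.~L.~Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{P1} B.~Peng, \emph{Anti-classification results for conjugacy of diffeomorphisms on manifolds}, arXiv:2505.09491.

\bibitem{P2} B.~Peng, \emph{An anti-classification theorem for minimal homeomorphisms on the torus}, arXiv:2512.24031.

\bibitem{S} S.~Smale, \emph{Dynamical systems and the topological conjugacy problem for diffeomorphisms}, Proc. Internat. Congr. Mathematicians (Stockholm, 1962), 1963, 490--496.

\end{thebibliography}

\end{document}
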